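\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\FO}{\textsc{fo}}
\newcommand{\MSO}{\textsc{mso}}
\newcommand{\fn}[1]{\textsf{#1}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\val}{\mathsf{val}}

\title{First-order List Functions, One Register at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk, Daviaud and Krishna proved that the first-order list functions
coincide with the first-order transductions, and that adding finite groups
gives the \MSO-transductions. We give a short proof of both theorems. A
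transduction is translated directly into a program whose registers are ranked
by age, so that values only move towards older registers. The program is then
executed by repeatedly eliminating its youngest register. The proof needs no
factorisation forests, no Krohn--Rhodes Theorem, and no prior result relating
logic to transducers.
\end{abstract}

\section{Introduction}

The regular string-to-string functions can be described by two-way transducers,
by \MSO-transductions~\cite{EH}, by streaming string transducers~\cite{AC} and
by expressions~\cite{AFR}. Boja\'nczyk, Daviaud and Krishna~\cite{BDK} found a
description in the style of functional programming, which starts from a few
operations on nested lists and closes them under four combinators. Their main
theorem says that the resulting \emph{first-order list functions} are exactly
the first-order transductions. Their second theorem adds finite groups and
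captures the \MSO-transductions. This paper gives a simpler proof of these two
theorems.

The hard direction goes from logic to list functions. In~\cite{BDK}, it starts
from the theorem that first-order transductions are computed by aperiodic
streaming string transducers~\cite{FKT}, and makes the register updates
monotone. Simon's factorisation forests are then implemented by list functions
and used twice: to find the sequence of updates, and to multiply it out. The
second use requires an analysis of long products of updates with a common
shape. The \MSO{} version is deduced with three further decomposition theorems,
due to Colcombet, to Elgot and Mezei, and to Krohn and Rhodes. Later work
reaches more general settings with other machinery. Boja\'nczyk and
Stefa\'nski~\cite{BS} treat the regular case, also over infinite alphabets, by
decomposing two-way transducers and applying the Krohn--Rhodes Theorem; for the
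regular case see also the lecture notes~\cite{B26}. Boja\'nczyk and
Doumane~\cite{BD} treat the first-order case for trees, using register
transducers and the evaluation of $\lambda$-terms.

The first difference in our proof is the choice of registers. A prefix of the
input produces a bounded number of intervals of the output. We store them in
registers, \emph{ranked by age}. This ranking is first-order definable, and it
makes values move only towards registers with smaller numbers.

The second difference is that register updates are never multiplied. The last
register receives nothing from the others, so its value is computed by one
reversal and one concatenation. Substituting this value wherever it is used
removes the register. This argument, which takes two paragraphs
(Section~\ref{sec:execute}), replaces the study of the monoid of register
updates in~\cite{BDK}.

The third difference is that one proof covers both logics. Aperiodicity is used
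once, in the basis of an induction, and changing that basis gives the \MSO{}
theorem. We import only two textbook facts: compositionality of logic on words
(Fact~\ref{fact:comp}), and closure of transductions under composition.

Several ingredients come from earlier work. Storing the output intervals of a
prefix in registers appears in~\cite{B14,FKT}. Normal forms in which values flow
along a linear order on the registers are known for copyless cost register
automata~\cite{AFR,MR}, where a permutation of the registers is kept in the
state. Ranking by age is familiar from the determinisation of
$\omega$-automata~\cite{Piterman}. The induction in Lemma~\ref{lem:prefix} is the
one that Wilke~\cite{Wilke} uses to translate counter-free automata into
temporal logic. Our contribution is to read the ordered form directly off the
formulas, and to execute it by eliminating registers.

\paragraph*{Organisation of the paper.}
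Section~\ref{sec:def} recalls the list functions, and
Section~\ref{sec:examples} derives the few examples that we need.
Section~\ref{sec:relabel} shows that list functions can evaluate a first-order
formula in every position of a word. The main theorem is stated in
Section~\ref{sec:transductions} and proved in Sections~\ref{sec:transductions}
and~\ref{sec:execute}. Section~\ref{sec:regular} treats \MSO.

\section{Definitions}
\label{sec:def}

We follow~\cite{BDK}. \emph{Types} are built from one-element sets using
co-products $\Sigma+\Gamma$, products $\Sigma\times\Gamma$ and lists $\Sigma^*$.
Every type is nonempty. A nonempty finite set is viewed as a co-product of
one-element sets, and lists over a finite set are also called words.

\begin{definition}[First-order list functions]
\label{def:lf}
The \emph{basic functions} are the constants, the projections from a product,
the co-projections into a co-product, and the following.
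\begin{itemize}
\item $\fn{distribute}:(\Sigma+\Gamma)\times\Delta\to
  (\Sigma\times\Delta)+(\Gamma\times\Delta)$ maps $(x,y)$ to $(x,y)$.
\item $\fn{reverse}:\Sigma^*\to\Sigma^*$ reverses a list.
\item $\fn{flat}:\Sigma^{**}\to\Sigma^*$ concatenates a list of lists.
\item $\fn{append}:\Sigma\times\Sigma^*\to\Sigma^*$ puts an element in front of
  a list.
\item $\fn{co-append}:\Sigma^*\to(\Sigma\times\Sigma^*)+\{\bot\}$ splits a
  nonempty list into its first element and the rest, and maps $[]$ to $\bot$.
\item $\fn{block}:(\Sigma+\Gamma)^*\to(\Sigma^*+\Gamma^*)^*$ groups a list into
  its maximal runs of elements from the same summand.
\end{itemize}
The \emph{first-order list functions} are obtained from these by four
combinators: composition; disjoint union $f+g:\Sigma+\Gamma\to\Delta$; pairing
$x\mapsto(f(x),g(x))$; and map
$[x_1,\dots,x_n]\mapsto[f(x_1),\dots,f(x_n)]$.
\end{definition}

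Until Section~\ref{sec:regular}, we simply call them \emph{list functions}.

\section{Examples}
\label{sec:examples}

This section collects the constructions used later. Variants of them appear
in~\cite{BDK}; we derive them from the definition to keep the paper
self-contained.

\begin{example}[Cases and broadcast]
\label{ex:cases}
The identity is a list function, by induction on the type: use a constant, the
union of the co-projections, the pairing of the projections, or map. Let $F$ be
a finite set. Every function with domain $F$ is a disjoint union of constants.
Given list functions $g_a:\Sigma\to\Gamma$ for $a\in F$, the function
$(a,x)\mapsto g_a(x)$ is obtained from \fn{distribute}, projection and disjoint
union. Hence we can branch on the value of any list function into a finite set,
and compute any function of several finite arguments. By branching on $a\in F$
and using map, we can also \emph{broadcast} it:
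\[
(a,[x_1,\dots,x_n])\ \mapsto\ [(a,x_1),\dots,(a,x_n)].
\]
\end{example}

\begin{example}[Concatenation and substitution]
\label{ex:subst}
Using \fn{append} and the constant $[]$, we get $x\mapsto[x]$ and
$(x,y)\mapsto[x,y]$. The latter, followed by \fn{flat}, concatenates two lists.
Given a list function $g:\Sigma\to\Gamma^*$, map and \fn{flat} \emph{substitute}
$g(x)$ for each element $x$ of a list. Substituting $[x]$ or $[]$ \emph{filters}
a list. With \fn{co-append} and \fn{reverse}, we can test if a list is empty and
extract its first or last element (returning a fixed default for $[]$).
\end{example}

\begin{example}[Cut]
\label{ex:cut}
Let $p:\Sigma\to\{0,1\}$ be a list function. There is a list function
$\Sigma^*\to\Sigma^{**}$ which \emph{cuts} its input into nonempty
\emph{pieces}, with a cut after each element that satisfies $p$. Indeed,
substitute $[x,\#]$ for $x$ if $p(x)=1$, and $[x]$ otherwise. Apply \fn{block} to
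the resulting list of type $(\Sigma+\{\#\})^*$, and filter out the runs of $\#$.
\end{example}

\begin{example}[Encoding by words]
\label{ex:enc}
For every type $\Sigma$ there are a finite alphabet $A$ and list functions
$\enc:\Sigma\to A^*$ and $\dec:A^*\to\Sigma$ such that $\dec\circ\enc$ is the
identity. We use induction on the type, with disjoint alphabets for the two
components of a product or co-product. For a one-element set, both functions
are constant. A pair is encoded by $\enc(x)\,\enc(y)$, and decoded by filtering
each alphabet. An element of a co-product is encoded by a fresh letter that
names the summand, followed by its encoding there; to decode, branch on the
first letter and filter. A list is encoded by
$\enc(x_1)\#\cdots\enc(x_n)\#$ with $\#$ fresh; to decode, cut after each $\#$,
then filter and decode each piece.
\end{example}

\section{First-order relabellings}
\label{sec:relabel}

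In this section, formulas speak about the positions of a word, using their
order and their letters. The goal is the following theorem.

\begin{theorem}
\label{thm:relabel}
Let $\varphi_1(x),\dots,\varphi_m(x)$ be first-order formulas over a finite
alphabet $A$. The function $A^*\to(\{0,1\}^m)^*$ which labels each position with
the truth values of these formulas is a list function.
\end{theorem}

\subsection{Computing prefix products}

A monoid is \emph{aperiodic} if for some $r$ all its elements satisfy
$t^r=t^{r+1}$. Transformations of a set are composed from left to right.

\begin{lemma}
\label{lem:prefix}
Let $T$ be an aperiodic monoid of transformations of a finite set $Q$, let
$\Sigma$ be a type, and let $\delta:\Sigma\to T$ be a list function. Then so is
\[
[x_1,\dots,x_n]\ \mapsto\ [(p_1,x_1),\dots,(p_n,x_n)]
\qquad\text{where } p_i=\delta(x_1)\cdots\delta(x_{i-1}).
\]
\end{lemma}

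\begin{proof}
We use induction, for all $T,\Sigma,\delta$ at once, first on $|Q|$ and then on
the number of non-permutations in $\delta(\Sigma)$. In the basis, every value of
$\delta$ is a permutation. A permutation satisfying $t^r=t^{r+1}$ is the
identity, so it suffices to map $x\mapsto(1,x)$ over the list.

Otherwise, choose a non-permutation $c\in\delta(\Sigma)$, and let
$P\subsetneq Q$ be its image. We may assume that the input is nonempty. Cut it
after each element $x$ with $\delta(x)=c$. Let $v_1,\dots,v_m$ be the pieces,
and let $t_j$ be the product of $\delta$ over $v_j$.
\begin{enumerate}
\item \emph{Inside the pieces.} Let $\delta'$ be $\delta$ with the value $c$
replaced by $1$. It takes fewer non-permutations as values, so we can apply the
induction assumption for $\delta'$ to each piece. In a piece, $\delta$ and
$\delta'$ can differ only on the last element. Hence each element is annotated
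with the product of $\delta$ over the earlier elements of its piece. A list
function now obtains $t_j$ from the last element of the $j$-th annotated piece.

\item \emph{Across the pieces.} For $j<m$, the product $t_j$ ends with $c$, so
it maps $Q$ into $P$. The restrictions to $P$ of those elements of $T$ that map
$P$ into $P$ form an aperiodic monoid. Send each annotated piece to the
restriction of its product, or to $1$ if the product does not map $P$ into $P$
(which can only happen for $v_m$). Apply the induction assumption for the
smaller set $P$ to the list of annotated pieces number $2,\dots,m$. This tags
the $j$-th piece with the restriction of $t_2\cdots t_{j-1}$ to $P$. If $m\ge2$
then $t_1$ maps $Q$ into $P$, so $t_1$ and this tag determine
$t_1\cdots t_{j-1}$. By broadcasting $t_1$, we can therefore tag the $j$-th
piece with $t_1\cdots t_{j-1}$. Put the first piece back, with tag $1$.
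\end{enumerate}
Finally, broadcast the tag of each piece to its elements, multiply it by their
annotations, and flatten.
\end{proof}

\subsection{Evaluating formulas}

We use the standard compositionality of logic on words, see
e.g.~\cite{Straubing,Thomas}. It is proved with Ehrenfeucht--Fra\"iss\'e games;
the monoid consists of words modulo equivalence on sentences of a fixed
quantifier rank.

\begin{fact}
\label{fact:comp}
For every finite set of first-order formulas $\varphi(x_1,\dots,x_\ell)$ over
$A$, there is a homomorphism $h:A^*\to M$ into a finite aperiodic monoid with
the following property. In a word $u_0a_1u_1\cdots a_\ell u_\ell$, the truth of
each formula at the positions of the letters $a_1,\dots,a_\ell$ depends only on
these letters and on $h(u_0),\dots,h(u_\ell)$. The same holds for \MSO{}
formulas, with a finite monoid that need not be aperiodic.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:relabel}]
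Take $h:A^*\to M$ from Fact~\ref{fact:comp}. View $M$ as a monoid of
transformations of itself, acting by right multiplication.
Lemma~\ref{lem:prefix} annotates each position with the value under $h$ of the
prefix before it. Reverse the list, apply the lemma to $M$ with the opposite
multiplication, and reverse again. This adds the value of the suffix after each
position. The truth values are a function of the letter and the two
annotations, all of which range over finite sets.
\end{proof}

\section{First-order transductions}
\label{sec:transductions}

In this section we state the main theorem, and prove it up to one lemma about
register programs.

\subsection{Transductions on nested lists}

An \emph{\FO-transduction} transforms relational structures in two steps. First,
it takes a fixed number $m$ of disjoint copies of the input, with an additional
$m$-ary relation which lists, in order, the copies of each element. Then it
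defines the universe (a subset of the copied structure) and the relations of the
output by first-order formulas. \FO-transductions are closed under composition,
and so are their \MSO{} analogues~\cite{CE}.

As in~\cite{BDK}, an element of a type $\Sigma$ is represented by its parse
tree. The tree for a one-element set is a single node. A pair or a list is a
root whose children are the trees of its entries. An element of a co-product has
the same tree as in its summand. The relations are the parent relation, the
(transitive) order on siblings, and, for each node $\tau$ in the syntax tree of
$\Sigma$, a unary predicate for the subterms of type $\tau$. The depth of these
trees is bounded in terms of $\Sigma$, so the descendant relation is first-order
definable. A function between types is \emph{definable by an \FO-transduction}
if some \FO-transduction maps the tree of each input to the tree of its output.

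\subsection{Main result}

\begin{theorem}[\cite{BDK}]
\label{thm:main}
For all types $\Sigma$ and $\Gamma$, the first-order list functions
$\Sigma\to\Gamma$ are exactly the functions definable by \FO-transductions.
\end{theorem}

\paragraph*{From list functions to transductions.}
This direction is a routine induction on Definition~\ref{def:lf}. Below, a node
\emph{created at} $v$ is represented by an extra copy of $v$. In every case the
unary predicates of the output are first-order definable, so we only describe
the shape of the tree.

A constant creates all its nodes at the root. A projection keeps the subtree of
one child of the root. Co-projections and \fn{distribute} change only unary
predicates, and \fn{reverse} inverts the order on the children of the root. For
\fn{flat}, delete the children of the root and attach the grandchildren to the
root, ordered first by their old parents and then as siblings. For \fn{append},
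replace the second child of the root by its own children. For \fn{co-append},
output $\bot$ if the root has no children; otherwise create at the root a new
child, placed second, which adopts all old children except the first. For
\fn{block}, create a node at the first element of each run, let it adopt the
run, and attach these nodes to the root in the order of the runs. Runs are
definable because the sibling order is transitive.

Among the combinators, composition was mentioned above. For disjoint union,
branch on the predicates of the root. For pairing, run the two transductions on
separate copies and put their outputs under a new root. For map, relativise the
formulas of the given transduction to the subtree of each child of the root,
and put the outputs under the root in the order of these children.

\paragraph*{From transductions to list functions.}
Let $g:\Sigma\to\Gamma$ be definable by an \FO-transduction. By
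Example~\ref{ex:enc}, the direction just proved, and closure under composition,
so is
\[
f=\enc_\Gamma\circ g\circ\dec_\Sigma\ :\ A^*\to B^*,
\]
where $A$ and $B$ are finite. Since $g=\dec_\Gamma\circ f\circ\enc_\Sigma$, it
suffices to prove that $f$ is a list function.

We next remove copying. Suppose that the transduction for $f$ uses $m$ copies.
Given an input $u\in A^*$, put in front of it a fresh letter, standing for the
root of its tree, and then substitute $(a,1)\cdots(a,m)$ for each letter $a$.
Call the result the \emph{prepared word} of $u$, and let $C$ be its alphabet. It
is computed from $u$ by a list function. Its positions correspond to the
elements of the copied structure, whose relations are first-order definable from
the order and the letters. Hence there are first-order formulas which define, in
the prepared word of any $u$,
\begin{itemize}
\item a set $S$ of positions (the non-root nodes of the output),
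\item a linear order $\prec$ on $S$ (their sibling order), and
\item a letter $b_x\in B$ for every $x\in S$,
\end{itemize}
such that $f(u)$ consists of the letters $b_x$ listed in the order $\prec$.

\subsection{Registers}

Consider registers $X_1,\dots,X_k$ that store words over $B$. An
\emph{instruction} has one of the forms
\[
X_i:=s\cdot X_i \qquad\text{or}\qquad X_i:=X_i\cdot s .
\]
We call $X_i$ its \emph{target} and $s$ its \emph{source}. The source is either
a word in $B^*$, or a register $X_j$ \emph{with $j>i$}. In the second case, the
instruction also empties $X_j$. Instructions form a type, namely a finite
co-product of copies of $B^*$ and one-element sets. A \emph{$k$-register
program} is a list of instructions. It starts with all registers empty, and its
\emph{output} is the final content of $X_1$.

The following two lemmas together show that $f$ is a list function, and thus
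prove Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:compile}
For some $k\ge1$, there is a list function which maps the prepared word of each
$u\in A^*$ to a $k$-register program with output $f(u)$.
\end{lemma}

\begin{lemma}
\label{lem:execute}
For every $k\ge1$, the function which maps a $k$-register program to its output
is a list function.
\end{lemma}

We prove Lemma~\ref{lem:compile} in the rest of this section, and
Lemma~\ref{lem:execute} in Section~\ref{sec:execute}.

\paragraph*{Segments and their ages.}
Let $c_1\cdots c_n$ be a prepared word. For $t\in\{0,\dots,n\}$, a \emph{segment
at time $t$} is a maximal nonempty interval of $(S,\prec)$ that is contained in
$\{1,\dots,t\}$. These segments partition $S\cap\{1,\dots,t\}$.

\begin{claim}
\label{claim:bounded}
The number of segments at time $t$ is bounded by some $k$ that depends neither
on the word nor on $t$.
\end{claim}

\begin{proof}
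Take $h:C^*\to M$ from Fact~\ref{fact:comp} for the formula $x\prec z$. Define
the \emph{profile} of a position $x\le t$ to be
\[
\bigl(h(c_1\cdots c_{x-1}),\ c_x,\ h(c_{x+1}\cdots c_t)\bigr).
\]
For a fixed $z>t$, the truth of $x\prec z$ depends only on the profile of $x$.
If $x\prec y$ are in different segments, then $x\prec z\prec y$ for some $z\in S$
with $z>t$, and so $x$ and $y$ have different profiles. We can therefore take
$k=|M|^2\,|C|$.
\end{proof}

One segment is \emph{older} than another if its leftmost input position is
further to the left. Let $R_1(t),\dots,R_k(t)$ be the segments at time $t$, from
the oldest to the youngest, padded at the end with empty sets. For $t\ge1$, every
segment at time $t-1$ is contained in a segment at time $t$. Hence $R_i(t)$ is a
disjoint union of \emph{parts}, each of which is a segment at time $t-1$ or the
singleton $\{t\}$. The point of ranking by age is that ranks never increase.

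\begin{claim}
\label{claim:age}
If $R_j(t-1)$ is a part of $R_i(t)$, then $i\le j$.
\end{claim}

\begin{proof}
Let $x<t$ be the leftmost position of $R_j(t-1)$. Each of
$R_1(t),\dots,R_{i-1}(t)$ is older than $R_i(t)$, so it contains a position to
the left of $x$. It therefore contains a segment at time $t-1$ that is older than
$R_j(t-1)$. These $i-1$ segments are distinct, so $i-1\le j-1$.
\end{proof}

\paragraph*{The program.}
For each $t=1,\dots,n$ we give instructions that maintain this invariant:
\begin{quote}
after time $t$, register $X_i$ stores the letters $b_x$ for $x\in R_i(t)$, in the
order $\prec$.
\end{quote}
The invariant holds at time $0$. At time $n$ we have $R_1(n)=S$, so the output
is $f(u)$.

List the parts of $R_i(t)$ in the order $\prec$, writing $X_j$ for $R_j(t-1)$
and $b_t$ for $\{t\}$. Call the resulting string of symbols $e_i$, and call
$(e_1,\dots,e_k)$ the \emph{update} at time $t$. A register $X_j$ occurs in the
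update exactly once if $R_j(t-1)$ is nonempty, and not at all otherwise. By
Claim~\ref{claim:age}, it can occur in $e_i$ only if $i\le j$. To carry out the
update, do the following for $i=1,\dots,k$, in this order.
\begin{itemize}
\item If $e_i=\alpha X_i\beta$, then prepend the symbols of $\alpha$ to $X_i$
from right to left, and append the symbols of $\beta$ from left to right.
\item If $X_i$ does not occur in $e_i$, then append the symbols of $e_i$ to
$X_i$ from left to right. Here $X_i$ is empty beforehand: either it was empty at
time $t-1$, or it occurs in an earlier $e_{i'}$ and was emptied there.
\end{itemize}
These are legal instructions, since the other registers in $e_i$ have numbers
greater than $i$. When step $i$ begins, every register in $e_i$ still has its
value from time $t-1$, because it has been neither a target nor a source. Later
steps do not touch $X_i$. Hence the invariant is preserved.

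As an illustration, suppose that $1\prec4\prec2\prec5\prec3$. The segments at
time $3$ are $\{1\},\{2\},\{3\}$, and at time $4$ they are $\{1,4,2\},\{3\}$.
The update at time $4$ is $e_1=X_1b_4X_2$ and $e_2=X_3$, and its instructions are
\[
X_1:=X_1\cdot b_4,\qquad X_1:=X_1\cdot X_2,\qquad X_2:=X_2\cdot X_3 .
\]

\paragraph*{Computing the program.}
Positions $x,y\in S$ are in the same segment at time $t$ if and only if every
$z\in S$ that lies between them in $\prec$, endpoints included, satisfies
$z\le t$. This is a first-order property of $x,y,t$. So is ``$x$ is the leftmost
position of its segment at time $t$''. For fixed $i$, it follows that
``$x\in R_i(t)$'' is first-order, since it says that $x$ is in a segment and that
exactly $i-1$ segments are older. Replacing $z\le t$ by $z<t$ gives
``$x\in R_i(t-1)$''.

The update at time $t$ is determined by the following information: which of the
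sets $R_j(t-1)$ and $\{t\}$ are parts of which $R_i(t)$, how these parts compare
under $\prec$, and the letter $b_t$ if $t\in S$. This amounts to the truth values
of finitely many first-order formulas with free variable $t$.
Theorem~\ref{thm:relabel} labels each position with these values. It remains to
substitute for each label the instructions of its update (or nothing, for labels
that never occur in prepared words). This proves Lemma~\ref{lem:compile}.\qed

\section{Eliminating registers}
\label{sec:execute}

This section proves Lemma~\ref{lem:execute}, by induction on $k$.

Since there is no register after $X_k$, every instruction with target $X_k$ has
a word as its source. For a list $v$ of instructions, let $\ell_1,\dots,\ell_p$
be the words that it prepends to $X_k$, and let $r_1,\dots,r_q$ be the words that
it appends to $X_k$, both in order of execution. Define
\[
\val(v)=\ell_p\cdots\ell_1\,r_1\cdots r_q .
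\]
This is a list function, by filtering, \fn{reverse}, \fn{flat} and
concatenation. If $X_k$ is initially empty and $v$ does not use it as a source,
then $X_k$ stores $\val(v)$ after executing $v$. This settles the case $k=1$.

For $k>1$, cut the program after each instruction with source $X_k$. Then $X_k$
is empty at the beginning of every piece, and only the last instruction of a
piece $v$ can have source $X_k$. If it does, the value that it reads is
$\val(v)$. So, in each piece $v$, replace this source by the word $\val(v)$, and
delete all instructions with target $X_k$. This is done by a list function, and
it does not change the effect of the piece on $X_1,\dots,X_{k-1}$. Flattening
gives a $(k-1)$-register program with the same output, to which the induction
assumption applies.\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{Regular list functions}
\label{sec:regular}

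We now show that the same argument proves the second theorem of~\cite{BDK}. An
\emph{\MSO-transduction} is defined like an \FO-transduction, with \MSO{}
formulas. The \emph{regular list functions} are defined by adding to the basic
functions, for each finite group $G$, the \emph{prefix multiplication}
\[
[g_1,\dots,g_n]\ \mapsto\ [g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_n].
\]

\begin{theorem}[\cite{BDK}]
\label{thm:mso}
For all types $\Sigma$ and $\Gamma$, the regular list functions
$\Sigma\to\Gamma$ are exactly the functions definable by \MSO-transductions.
\end{theorem}

\begin{proof}
Prefix multiplication is definable in \MSO: quantify over a labelling of the
list by group elements, and check it on the first position and on consecutive
positions. The other basic functions and the combinators are treated as before.

For the converse, repeat Sections~\ref{sec:examples}--\ref{sec:execute} with
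regular list functions, \MSO{} formulas and arbitrary finite monoids. The only
step that used aperiodicity was the induction basis in Lemma~\ref{lem:prefix}.
There, the values of $\delta$ are permutations, so they generate a finite group
$G$. We need to compute prefix products in $G$ without losing the list elements.

Take $\enc:\Sigma\to A^*$ from Example~\ref{ex:enc}, and identify the letters of
$A+\{\#\}$ with the nonzero elements of a cyclic group $Z$, written additively.
For each element $x$ of the input, with $\enc(x)=a_1\cdots a_r$, substitute the
following list over the group $G\times Z$:
\[
[\,(1,a_1),(1,-a_1),\ \dots,\ (1,a_r),(1,-a_r),\ (1,\#),(\delta(x),-\#)\,].
\]
Apply prefix multiplication, and filter out the entries whose second coordinate
is $0$; these are the entries at even positions. On input $[x_1,\dots,x_n]$, what
remains is the word $\enc(x_1)\#\cdots\enc(x_n)\#$, with every letter of
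$\enc(x_i)\#$ paired with $p_i=\delta(x_1)\cdots\delta(x_{i-1})$. Cut after each
$\#$. From the $i$-th piece, read $p_i$ off the last entry and recover $x_i$
using $\dec$.
\end{proof}

\section{Conclusion}

We have proved both characterisations of~\cite{BDK} with two short inductions,
each of which cuts a list into pieces. One removes a state or a generator, and
evaluates formulas. The other removes a register, and rearranges the output.
They are connected by ranking the intervals of the output by age.

The ranking relies on the prefixes of a word forming a chain. We do not know if
it has a counterpart for trees that would simplify the proof in~\cite{BD}.

\end{document}
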